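\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathscr A}\newcommand{\sC}{\mathscr C}\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}\newcommand{\sR}{\mathscr R}\newcommand{\sL}{\mathscr L}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Pre}{\mathbf{Pre}}\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
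\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}\DeclareMathOperator*{\colim}{colim}

\title{Presheaf models for all theories of $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, Guillou and May described genuine $G$-spectra as presheaves on the $K$-theory of spans of finite $G$-sets. We extend their theorem to every symmetric monoidal stable homotopy theory under $G$-spaces in which the orbits are compact generators. The domain category becomes a finite homotopy limit of Burnside categories of flags of orbits, taken with coefficients, and the coefficients classify the theories. For compact Lie groups we prove the corresponding classification on finitely many orbit types at a time. We pass to all orbits by an inverse limit, and show that this step is necessary when $\dim G>0$.
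\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a finite group. Guillou and May \cite[Theorem 0.1]{GM} proved that $G$-spectra indexed on a complete universe are presheaves of spectra on a spectral Burnside category $G\sA$. The morphism spectrum $G\sA(A,B)$ is the $K$-theory of finite $G$-sets over $A\times B$.

There are many other stable homotopy theories of $G$-spaces. One can use an incomplete universe or a transfer system, invert nonlinear spheres, adjoin duals to chosen complexes, or take modules over a commutative ring in any of these. The orbits still generate, but in general they have no duals. Guillou and May point to this conflict as the obstacle for incomplete universes \cite[Remark 5.2]{GM}. Our purpose is to give a Burnside model for all such theories at once.

By a \emph{theory of $G$-spectra} we mean a stable presentably symmetric monoidal $\infty$-category $\sC$, together with a colimit preserving symmetric monoidal functor from based $G$-spaces, such that the images of the orbits $G/H_+$ are compact generators. We assume no universal property and nothing about transfers, duals or connectivity.

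The new ingredient is to replace orbits by \emph{flags} $G/K_0\to\dots\to G/K_n$. For each $n$ there is a Burnside category of finite sums of flags, and so there are spectral Green functors on flags. A \emph{Green system} $R$ is a cosimplicial family of such Green functors $R^n$, in which $R^n$ is an $n$-fold tensor product of $R^1$ over $R^0$ and $R^1$ restricts to $R^0$ on constant flags. A finite $G$-set $A$ gives sums of flags $A_0,\dots,A_n$, one for each vertex. From these data we construct a spectral category $G\sA_R$.

\begin{thm}[Main theorem]\label{main}
Let $G$ be finite. For every theory of $G$-spectra $\sC$ there is a Green system $R$ and a symmetric monoidal equivalence
\[
\sC\simeq\Pre(G\sA_R,\Sp),\qquad G\sA_R(A,B)=\Tot\big([n]\mapsto R^n(A_n\times B_0)\big).
\]
The totalization is a finite limit. The construction is an equivalence from the $\infty$-category of Green systems to the $\infty$-category of theories of $G$-spectra.
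\end{thm}

For the complete universe the cosimplicial spectrum is constant at $G\sA(A,B)$, and we recover the theorem of Guillou and May. When $\sC$ is given by a universal property, $R$ can be written down without computing any morphisms in $\sC$. For example, if we invert or dualize an arbitrary set of finite $G$-complexes, then $R^n$ is an explicit finite localization of the $K$-theory of sums of flags (Proposition~\ref{invert}).

Our proof also applies to compact Lie groups.

\begin{thm}\label{mainLie}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item For each representation $V$, the theories generated by the orbits that embed in sums of copies of $V$ are classified by Green systems. Each is the category of presheaves on the associated finite totalization.
\item The $\infty$-category of theories on all orbits is the inverse limit, over $V$, of these $\infty$-categories of Green systems.
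\item If $\dim G>0$, there are inequivalent theories whose Green systems, formed on all orbits at once, are equivalent.
\end{enumerate}
\end{thm}

Two limitations should be stated. Our equivalences are equivalences of symmetric monoidal $\infty$-categories, and we do not rigidify them on the point-set level. When $\dim G>0$, Green systems are defined over the stable orbit category of Lewis and May, which we do not describe by spans.

Section~\ref{sec1} defines $G\sA_R$ and states the main theorem precisely. Section~\ref{sec2} proves it, along with Theorem~\ref{mainLie}(1). Section~\ref{sec3} computes examples, and Section~\ref{sec4} proves the rest of Theorem~\ref{mainLie}. An appendix contains a cofinality argument.

\medskip
\noindent\textbf{Comparison with earlier work.}
The complete universe case has $\infty$-categorical treatments in \cite{Ba,Na} and a monoidal one in \cite[Appendix A]{CMNN}. We borrow from \cite{CMNN,PSW} the method of comparing rigid theories on geometric fixed points; it is axiomatized in \cite{BHK}. When all orbits are dualizable, Theorem~\ref{main} amounts to these results together with the monadicity theorem of \cite{MNN}. The new content lies in the remaining theories. Among those, the ones given by universes and transfer systems have been studied by Blumberg and Hill \cite{BH}, Marc \cite{Ma} and Bantelmann \cite{Bn}.

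Campion \cite{Ca} showed that freely adjoining duals turns naive $G$-spectra into genuine ones. We recover an arbitrary theory by descent from its own completion under duals. The descent datum is an analogue of the coend in Tannakian duality \cite{De}, and the finite convergence is in the spirit of the comonadicity theorems of Arone--Ching \cite{AC} and Glasman \cite{Gl}. Our categories of flags are epiorbital in Glasman's sense, and their geometric fixed point functors are his. Chains of subgroups also index isovariant homotopy theory \cite{Ye}.

\section{Flags of orbits and the spectral category $G\sA_R$}\label{sec1}

We write $S$ for the sphere spectrum, $\map$ for mapping spectra, $D$ for duals, and $f_*$ for the right adjoint of a functor $f$.

A \emph{$2$-ring} is a compactly generated stable presentably symmetric monoidal $\infty$-category whose compact objects contain $\one$ and are closed under $\otimes$. Maps of $2$-rings are symmetric monoidal and preserve colimits and compact objects, so their right adjoints preserve colimits. The $\infty$-category of $2$-rings is presentable, and its pushouts are relative tensor products. A $2$-ring is \emph{rigid} if its compact objects are dualizable. We use two standard facts about a map $f\colon\sD\to\sE$ with $\sD$ rigid; see \cite[Proposition 5.29]{MNN} and \cite[\S4.8.5]{HA}.
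\begin{itemize}
\item[(R1)] The functor $f_*$ satisfies the projection formula. It is therefore $\sD$-linear and commutes with base change along any map $\sD\to\sD'$.
\item[(R2)] If the image of $f$ generates $\sE$, then $\sE\simeq\Mod_{f_*\one}(\sD)$. This identifies such $2$-rings under $\sD$ with commutative algebras in $\sD$. We call $f_*\one$ \emph{the algebra of $\sE$ over $\sD$}.
\end{itemize}

In this section $G$ is finite, $T$ is its orbit category, and $\sN=\Fun(T^{\op},\Sp)$ is the stabilization of based $G$-spaces. A theory of $G$-spectra is the same thing as a $2$-ring under $\sN$ that is generated by the image of $\sN$. We omit $\Sigma^\infty_+$ and the structure map from the notation.

\subsection{The Burnside categories of flags}

Let $T_n=\Fun([n],T)$ be the category of flags $\sigma=(\sigma_0\to\dots\to\sigma_n)$. Their isomorphism classes are the conjugacy classes of chains $K_0\le\dots\le K_n$, and $\Aut(\sigma)\cong(\bigcap_i N_GK_i)/K_0$.

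\begin{defn}
A \emph{flag set} is a presheaf of sets on $T_n$ that is a finite coproduct of representables.
\end{defn}

Any chain $Z_0\to\dots\to Z_n$ of finite $G$-sets represents a flag set. Indeed, a map from a flag lands in exactly one of the flags formed by an orbit of $Z_0$ and its images. It follows that flag sets are closed under finite limits.

For $\alpha\colon[m]\to[n]$, the restriction $T_n\to T_m$ has a right adjoint. It sends $\sigma$ to the flag whose $i$th term is $\sigma_j$ for the least $j$ with $\alpha(j)\ge i$, or $G/G$ if there is no such $j$. Precomposition therefore carries flag sets on $T_m$ to flag sets on $T_n$, preserving finite limits and coproducts. The $i$th vertex carries a finite $G$-set $A$ to the flag set
\[ A_i\colon\sigma\longmapsto\Hom_G(\sigma_i,A), \]
and there are natural maps $A_n\to\dots\to A_0$.

Let $\sM^n$ be the $\infty$-category of additive presheaves of spectra on the $(2,1)$-category of spans of flag sets, with Day convolution \cite{Ba,BGS}. It is a rigid $2$-ring generated by the flag sets, which are self-dual. The spectrum $\map(Z,Z')$ is the $K$-theory of the groupoid of flag sets over $Z\times Z'$. The $\sM^n$ form a cosimplicial $2$-ring, with structure maps $\alpha_!$. Evaluating spans at a flag $\sigma$ gives a map of $2$-rings $\Phi^\sigma\colon\sM^n\to\Sp$.

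\begin{defn}\label{green}
A \emph{Green system} $R$ consists of commutative algebras $R^n\in\sM^n$ and coherent maps $\alpha_!R^m\to R^n$. That is, it is a section of the cocartesian fibration over $\Delta$ with fibers $\mathrm{CAlg}(\sM^n)$. We require that the maps
\[
R^1_{01}\otimes_{R^0_1}R^1_{12}\otimes_{R^0_2}\cdots\otimes_{R^0_{n-1}}R^1_{n-1,n}\longrightarrow R^n
\qquad\text{and}\qquad \delta_!R^1\longrightarrow R^0
\]
be equivalences. Here subscripts denote images under edges and vertices of $[n]$, and $\delta\colon[1]\to[0]$. We write $R_\sigma$ for the commutative ring spectrum $\Phi^\sigma R^n$.
\end{defn}

\subsection{The precise form of the main theorem}

For a cosimplicial $2$-ring $\sR^\bullet$, let $v_i\colon\sR^0\to\sR^n$ denote the vertex maps. The \emph{lax totalization} is the end
\[ \sL(\sR)=\int_{[n]\in\Delta}\Fun([n]^{\op},\sR^n), \]
formed in presentably symmetric monoidal $\infty$-categories. Its colimits and tensor products are levelwise. An object is an object $Z\in\sR^0$ with coherent maps $v_nZ\to\dots\to v_0Z$ in each $\sR^n$. By Lemma~\ref{appx},
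\begin{equation}\label{tot}
\map_{\sL(\sR)}(Y,Z)\simeq\Tot H^\bullet(Y,Z),\qquad H^n(Y,Z)=\map_{\sR^n}(v_nY,v_0Z).
\end{equation}

For a Green system, take $\sR^n=\Mod_{R^n}(\sM^n)$. The diagrams $A_n\to\dots\to A_0$ define a symmetric monoidal functor from finite $G$-sets to $\sL(\sR)$. It preserves coproducts and so extends over $\sN$.

\begin{defn}
Let $G\sA_R$ be the full spectral subcategory of $\sL(\sR)$ on the finite $G$-sets.
\end{defn}

By self-duality, $H^n(A,B)=R^n(A_n\times B_0)$. The category $\Pre(G\sA_R,\Sp)$ is the ind-completion of the thick subcategory generated by the finite $G$-sets \cite{SS}, and is thus a theory of $G$-spectra.

\begin{thm}[Main theorem]\label{precise}
The functor $R\mapsto\Pre(G\sA_R,\Sp)$ is an equivalence from Green systems to theories of $G$-spectra. In \eqref{tot} we have $\Tot=\Tot_\ell$, where $\ell$ is the greatest length of a chain of subgroups. The spectrum $G\sA_R(A,B)$ has a finite filtration with one quotient
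\begin{equation}\label{filt}
\Sigma^{-n}\big(R_\sigma\wedge(A^{K_n}\times B^{K_0})_+\big)_{h\Aut(\sigma)}
\end{equation}
for each conjugacy class of strict chains $\sigma=(K_0<\dots<K_n)$.
\end{thm}

For the complete universe only $n=0$ contributes, and \eqref{filt} gives the summands of the tom Dieck splitting.

\section{The proof of the main theorem}\label{sec2}

Until \S\ref{flags}, let $G$ be a compact Lie group and $V$ a representation. Let $T$ be the $\infty$-category of orbits that embed in some $V^k$, and let $\sN=\Fun(T^{\op},\Sp)$. For finite $G$ and the regular representation, this is the setting of Section~\ref{sec1}.

The category $T$ has finitely many isomorphism classes, since $k=\dim V$ suffices. Its endomorphisms are invertible and its mapping spaces are finite complexes. Finite products of representables are compact, since they are closed $G$-manifolds with orbits in $T$ \cite{Il}. Hence $\sN$ is a $2$-ring. A \emph{theory} is again a $2$-ring under $\sN$ generated by the image of $\sN$.

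\subsection{Geometric fixed points}

Write $s\le t$ if there is a map $s\to t$. For a downward closed set $\sF$, let $e_\sF\to\one$ be the presheaf with value $S$ on $\sF$ and $0$ elsewhere. Put
\[ E_t=\cof(e_{<t}\to e_{\le t}),\qquad \tE_t=\cof(e_{<t}\to\one). \]
Then $e_\sF$ has a finite filtration with quotients $E_t$, $t\in\sF$. For a $2$-ring $\sE$ under $\sN$, let $\Phi^t\colon\sE\to\sE_t=\sE\otimes_\sN\Sp$ be the base change of evaluation at $t$.

\begin{lem}\label{geo}
Let $c\in\sE$.
\begin{enumerate}
\item $\map(\one,\Phi^tc)\simeq\map(t,\tE_t\otimes c)$. If $e_{<t}\otimes c=0$, this is $\map(t,c)$.
\item $\Phi^tc=0$ if and only if $E_t\otimes c=0$. Hence the $\Phi^t$ are jointly conservative.
\item $\sE$ is a theory if and only if each $\sE_t$ is generated by its unit.
\item If $\sE$ is a theory, then $e_\sF\otimes c=0$ if and only if $\map(u,c)=0$ for all $u\in\sF$.
\end{enumerate}
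\end{lem}

\begin{proof}
Let $p^*\colon\sN\to\sN'$ be restriction to presheaves on $T_{/t}$. It has an $\sN$-linear left adjoint $p_!$, and $p_!p^*=t\otimes-$. The presheaf $p^*\tE_t$ is $S$ at the terminal object and $0$ elsewhere. So evaluation at $t$ is $p^*$ followed by the smashing localization at $p^*\tE_t$. All of this survives tensoring with $\sE$ over $\sN$. Thus $\sE_t$ is a full subcategory of $\sE\otimes_\sN\sN'$ and $\Phi^tc=p^*(\tE_t\otimes c)$, and (1) follows by adjunction.

We have $p_!\Phi^tc=t\otimes\tE_t\otimes c$, whose homotopy orbits under $\Aut(t)$ are $E_t\otimes c$. Since $\Phi^tE_t=\one$, this proves (2). It also shows that the images $p_!\sE_t$ generate $\sE$. As $p_!\Phi^t\one$ comes from $\sN$, we get the ``if'' part of (3). The converse holds because the objects $\Phi^tu$ generate $\sE_t$ and come from $\Sp$.

For (4), a map $u\to c$ factors through $u\otimes c$ by way of the diagonal of $u$. So $u\otimes c=0$ implies $\map(u,c)=0$, which gives ``only if''. Applied to the cofiber of $e_\sF\otimes c\to c$, it also gives $\map(u,e_\sF\otimes c)\simeq\map(u,c)$ for $u\in\sF$. Since $e_\sF\otimes c$ lies in the localizing subcategory generated by these $u$, the converse follows.
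\end{proof}

For a theory, we regard $\Phi^tc$ as a spectrum by (3). The lemma uses only the listed properties of $T$. It therefore applies to the powers $T^{n+1}$ and, when $G$ is finite, to $T_n$.

\subsection{The nerve of a theory}

The endofunctor $\Fun([n]^{\op},-)$ of $2$-rings preserves limits and filtered colimits, as one sees on compact objects. It therefore has a left adjoint. Together with formal inversion \cite[\S2.1]{Ro}, this justifies the following definition.

\begin{defn}
For a theory $\sC$, let $\sC^n$ be the initial $2$-ring with a map $\sC\to\Fun([n]^{\op},\sC^n)$ whose $n+1$ components send $S^V$ to invertible objects. The cosimplicial $2$-ring $\sC^\bullet$ is the \emph{nerve} of $\sC$. We write $F\colon\sC\to\sC^0$ for the canonical map.
\end{defn}

Since $\Phi^tS^V$ is already invertible, $(\sC^0)_t=\sC_t$. By Lemma~\ref{geo}, $F$ is conservative and $\sC^0$ is a theory.

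The cyclic permutation of $(S^V)^{\wedge3}$ is homotopic to the identity. Maps between finite complexes in $\sN^0$ are therefore the stable maps indexed on $\mathbb R^\infty\oplus V^\infty$ \cite[\S2.2]{Ro}. An orbit that embeds in $W=V^k$ is dualizable there, its dual being the $W$-fold desuspension of the Thom space of the normal bundle \cite[III.5.1]{LMS}; see also \cite{Le}. That Thom space has its orbits in $T$. Hence $\sN^0$ and $\sC^0$ are rigid.

The objects $v_0t_0\otimes\dots\otimes v_nt_n$ generate $\sC^n$, because the universal map factors through the sub-$2$-ring that they generate, with the $v_iS^V$ invertible there. So $\sC^n$ is rigid too.

\begin{defn}\label{green2}
A \emph{Green system for $(G,V)$} is a cosimplicial $2$-ring $\sR^\bullet$ under $\sN^\bullet$ such that
\begin{itemize}
\item[(a)] the image of $\sN^n$ generates $\sR^n$;
\item[(b)] $\sR^1\otimes_{\sR^0}\dots\otimes_{\sR^0}\sR^1\to\sR^n$ is an equivalence;
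\item[(c)] $\sR^1\otimes_{\sN^1}\sN^0\to\sR^0$ is an equivalence.
\end{itemize}
\end{defn}

For finite $G$ and the regular representation, we show in \S\ref{flags} that $\sN^\bullet\simeq\sM^\bullet$. By (R2), this definition then agrees with Definition~\ref{green}.

The nerve of a theory is a Green system. We have just checked (a), and (b) holds because $[n]$ is glued from $n$ copies of $[1]$. Condition (c) says that a monoidal transformation between maps out of $\sC$ is invertible once it is invertible on $\sN$. This is true because $\sN$ generates $\sC$.

For a Green system $\sR^\bullet$, the universal maps give a functor $\sN\to\sL(\sR)$. Let $G\sA_\sR$ be the full subcategory on the orbits.

\begin{thm}[General version of the main theorem]\label{general}
The functors $\sC\mapsto\sC^\bullet$ and $\sR^\bullet\mapsto\Pre(G\sA_\sR,\Sp)$ are inverse equivalences between theories and Green systems for $(G,V)$.
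\end{thm}

\subsection{Monoidal transformations and kernels}

Let $\sD_0$ and $\sD_1$ be rigid. An object $A\in\sD_0\otimes\sD_1$ is the \emph{kernel} of a colimit preserving functor $\mathcal K_A\colon\sD_0\to\sD_1$, given by
\[ \map(b,\mathcal K_AZ)=\map(\one\boxtimes b,\,(Z\boxtimes\one)\otimes A). \]
Duality identifies the compact objects of $\sD_0$ monoidally with their opposite category. Hence $A\mapsto\mathcal K_A$ is a symmetric monoidal equivalence onto the colimit preserving functors with Day convolution. Under it, commutative algebras correspond to lax symmetric monoidal functors \cite{Ni}. If $A$ is a commutative algebra and $w_i\colon\sD_i\to\Mod_A$ are the canonical maps, then $\mathcal K_A=w_{1*}w_0$.

\begin{lem}\label{kernel}
Let $F_i\colon\sC\to\sD_i$ be maps of $2$-rings. Let $\sE$ be initial among $2$-rings with maps $w_i\colon\sD_i\to\sE$ and a monoidal transformation $w_1F_1\to w_0F_0$. Then the mate $F_1F_{0*}\to w_{1*}w_0$ is an equivalence, and $\sE$ is the category of modules over the kernel of $F_1F_{0*}$.
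\end{lem}

\begin{proof}
As above, the image of $\sD_0\otimes\sD_1$ generates $\sE$, so $\sE=\Mod_B$ for a commutative algebra $B$. Let $A$ be any commutative algebra, with canonical maps $w_i^A$. The universal property and passage to mates give
\[
\Map(B,A)\simeq\mathrm{Nat}^{\otimes}(w_1^AF_1,w_0^AF_0)\simeq\mathrm{Nat}^{\otimes}(F_1F_{0*},\mathcal K_A).
\]
The composite is precomposition with the mate $F_1F_{0*}\to\mathcal K_B$. The Yoneda lemma completes the proof.
\end{proof}

For a theory $\sC$, the case $F_0=F_1=F$ gives $\sE=\sC^1$ and
\begin{equation}\label{comonad} FF_*\simeq v_{1*}v_0. \end{equation}
The case $F_0=\Phi^s$, $F_1=\Phi^t$ shows that the base change of $\sC^1$ along $\Phi^s\otimes\Phi^t$ is the category of modules over the commutative ring spectrum
\begin{equation}\label{link} \Lambda_\sC(s,t)=\Phi^t\Phi^s_*\one. \end{equation}
For example, $\Lambda_\sN(s,t)$ is the spectrum $S^{\Map(s,t)}$ of cochains on $\Map(s,t)$. Evaluation at a point $f$ classifies the transformation given by restriction along $f$.

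\subsection{The totalization is finite}

Let $\delta\colon\sN^1\to\sN^0$ be the codegeneracy, and put $J=\fib(\one\to\delta_*\one)\in\sN^1$.

\begin{lem}\label{J}
$v_0E_s\otimes v_1E_t\otimes J=0$ unless $s<t$.
\end{lem}

\begin{proof}
Let $Z\in\sN^0$. By (R1) and \eqref{comonad}, $v_{1*}(v_0Z\otimes J)$ is the fiber of the counit $FF_*Z\to Z$. Here $F_*Z$ is the presheaf $\map(-,Z)$. So $\Phi^t$ of the counit is the map $\map(t,Z)\to\map(t,\tE_t\otimes Z)$, which is an equivalence if $e_{<t}\otimes Z=0$.

Unless $s<t$, this applies to $Z=a\otimes E_s$ for every $a$. Let $M$ be the object in the statement. By Lemma~\ref{geo}(2) and (R1), $v_{1*}(v_0a\otimes M)=0$ for every $a$. Hence $\map(v_0a\otimes v_1b,M)=0$ for all compact $a$ and $b$, and these objects generate $\sN^1$.
\end{proof}

Fix a Green system $\sR^\bullet$. For $Y,Z\in\sR^0$, the spectra $H^n(Y,Z)$ of \eqref{tot} are functorial for codegeneracies, since these preserve the first and last vertex. Let $\overline H^n(Y,Z)$ be the total fiber of the $n$-cube of codegeneracies out of $H^n(Y,Z)$. When $Y$ and $Z$ come from $\sL(\sR)$, the fiber of $\Tot_n\to\Tot_{n-1}$ is $\Sigma^{-n}\overline H^n$. Let $J_n\in\sR^n$ be the tensor product of the images of $J$ under the $n$ edges $\{i-1,i\}$. Let $\ell$ be the greatest length of a chain in $T$.

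\begin{prop}\label{finite}
If $Y$ is compact, then $\overline H^n(Y,Z)\simeq\map(v_nY,J_n\otimes v_0Z)$. This vanishes for $n>\ell$. If $Y=t$ is an orbit and $e_{<t}\otimes Z=0$, it vanishes for all $n\ge1$, and so each codegeneracy $H^n(t,Z)\to H^0(t,Z)$ is an equivalence.
\end{prop}

\begin{proof}
For a set $I$ of edges, let $\rho_I\colon\sR^n\to\sR^{n-|I|}$ collapse the edges in $I$. By (b) and (c), $\rho_I$ is obtained by base change of $\delta$ along each of these edges. So the cube $I\mapsto\rho_{I*}\one$ is the tensor product of the images of the arrow $\one\to\delta_*\one$, and its total fiber is $J_n$. By (R1), the cube of codegeneracies is $I\mapsto\map(v_nY,\rho_{I*}\one\otimes v_0Z)$. This proves the formula.

The unit of $\sR^n$ has a finite filtration with quotients $v_0E_{t_0}\otimes\dots\otimes v_nE_{t_n}$. By Lemma~\ref{J}, such a quotient annihilates $J_n$ unless $t_0<\dots<t_n$. Thus $J_n=0$ for $n>\ell$. The quotient annihilates $v_nDt$ unless $t_n\le t$, by Lemma~\ref{geo}(2). If $n\ge1$, the two conditions force $t_0<t$. So $v_nDt\otimes J_n\otimes v_0Z=0$ when $e_{<t}\otimes Z=0$. The last assertion follows by induction on $n$.
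\end{proof}

\subsection{The proof that the nerve is an equivalence}

\begin{proof}[Proof of Theorem~\ref{general}]
A map $\sC\to\Pre(G\sA_\sR,\Sp)$ under $\sN$ is the same as an exact symmetric monoidal functor from the compact objects of $\sC$ to $\sL(\sR)$, under those of $\sN$. By the definitions of the end and the nerve, this is the same as a map $\sC^\bullet\to\sR^\bullet$ under $\sN^\bullet$. So the nerve is a left adjoint. We show that the counit is an equivalence and that the nerve is conservative. The triangle identity then shows that the unit is an equivalence.

Let $\sC=\Pre(G\sA_\sR,\Sp)$. By Proposition~\ref{finite}, the totalization \eqref{tot} is a finite limit when $Y$ is an orbit. The orbits are therefore compact in $\sL(\sR)$, and $\sC$ is the localizing subcategory that they generate. By (b), it suffices to treat the counit in degrees $0$ and $1$.

\emph{Step 1: $\sC^0\to\sR^0$ is an equivalence.} By (R2) and Lemma~\ref{geo}(2), we may compare the algebras over $\sN^0$ after applying $\Phi^t$. By (R1), Lemma~\ref{geo}(1) and the equality $(\sC^0)_t=\sC_t$, the resulting map is
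\[ \map_\sC(t,\tE_t)\longrightarrow\map_{\sR^0}(t,\tE_t). \]
This is the projection $\Tot H^\bullet(t,\tE_t)\to H^0(t,\tE_t)$. It is an equivalence by Proposition~\ref{finite}, since $e_{<t}\otimes\tE_t=0$. From now on we identify $F$ with the forgetful functor $\sC\to\sR^0$.

\emph{Step 2: $\sC^1\to\sR^1$ is an equivalence.} Let $\mathcal K=v_{1*}v_0$, formed in $\sR^1$. Both $2$-rings are generated by $\sR^0\otimes\sR^0$. By \eqref{comonad}, the map of their algebras corresponds to the mate $FF_*\to\mathcal K$. Fix $W\in\sR^0$ and put $Q=F_*W$. We must show that the map $\lambda\colon FQ\to\mathcal KW$ adjoint to
\[ v_1FQ\longrightarrow v_0FQ\longrightarrow v_0W \]
is an equivalence.

Let $t$ be an orbit. The spectra $H^m(t,W)$ are functorial for all maps in $\Delta$ that preserve the vertex $0$. Hence $P^n=H^{1+n}(t,W)$ is a split cosimplicial spectrum, with totalization $H^0(t,W)$. The coface $d^0$ and the counit $FQ\to W$ give a cosimplicial map
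\[ \theta^n\colon H^n(t,Q)\longrightarrow H^{1+n}(t,Q)\longrightarrow P^n. \]
On totalizations it is the adjunction equivalence $\map_\sC(t,Q)\to\map(Ft,W)$. Therefore $\Tot\fib\theta^\bullet=0$.

By (b), $\sR^{1+n}=\sR^1\otimes_{\sR^0}\sR^n$. Base change (R1) then gives $d^0_*v_0W\simeq v_0\mathcal KW$ in $\sR^n$, and hence $P^n\simeq H^n(t,\mathcal KW)$. Under this equivalence $\theta^n$ is $H^n(t,\lambda)$. The identification is natural in the $2$-ring $\sR^n$ under $v_0\colon\sR^0\to\sR^n$, so it is compatible with the codegeneracies.

Suppose that $Z=\fib\lambda$ is nonzero. Choose $t$ minimal with $\Phi^tZ\ne0$, so that $e_{<t}\otimes Z=0$. By Proposition~\ref{finite}, every codegeneracy $\fib\theta^n\to\fib\theta^0$ is an equivalence. Thus $\fib\theta^\bullet$ is constant, and its totalization is $\map(t,Z)=\Phi^tZ\ne0$. This is a contradiction.

\emph{Step 3: the nerve is conservative.} Now let $\sC$ be any theory. We claim that every object lies in the thick subcategory generated by the image of $F_*$. Suppose that $e_\sF\otimes c=0$, and form $\sF'$ by adding to $\sF$ a minimal element of its complement. For $u\in\sF'$, Lemma~\ref{geo}(1) identifies both $\map(u,c)$ and $\map(u,Fc)$ with $\Phi^uc$. By Lemma~\ref{geo}(4), $e_{\sF'}$ annihilates the fiber of $c\to F_*Fc$. Starting with $\sF=\emptyset$ and iterating, we reach the zero object in finitely many steps. This proves the claim.

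Let $\Psi\colon\sC\to\sC'$ induce an equivalence of nerves, and identify $\sC^0$ with $\sC'^0$, so that $F=F'\Psi$. Applying $F'$ to the mate $\Psi F_*\to F'_*$ gives $FF_*\to F'F'_*$, which is an equivalence by \eqref{comonad}. Since $F'$ is conservative, $\Psi F_*\simeq F'_*$. Hence
\[ \map(c,F_*W)\longrightarrow\map(\Psi c,\Psi F_*W)\simeq\map(Fc,W) \]
is an equivalence. By the claim, $\Psi$ is fully faithful. Its image contains the orbits, so it is an equivalence.
\end{proof}

Theorem~\ref{general} and Proposition~\ref{finite} give Theorem~\ref{mainLie}(1).

\subsection{The identification of $\sN^\bullet$ with spans of flags}\label{flags}

Let $G$ be finite and $V$ the regular representation. The inclusion of flag sets in their spans gives a map $\Fun(T_n^{\op},\Sp)\to\sM^n$. For a presheaf $Y$ and a flag set $Z$,
\begin{equation}\label{BPQ}
\map_{\sM^n}(Z,Y)\simeq\bigoplus_{[\sigma\to Z]}Y(\sigma)_{h\Aut(\sigma\to Z)},
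\end{equation}
where the sum runs over isomorphism classes of flags over $Z$. When $Y$ is a flag set, this is the Barratt--Priddy--Quillen theorem, since flag sets over $Z\times Y$ form the free symmetric monoidal groupoid on the flags over $Z\times Y$. The general case follows because both sides preserve colimits in $Y$. In particular $\map(\sigma,\tE_\sigma)=S$. So the functors $\Phi^\sigma$ of Section~\ref{sec1} agree with those of Lemma~\ref{geo} for $T_n$.

The object $S^V\in\sM^0$ is dualizable and has invertible geometric fixed points, so it is invertible. The diagrams $A_n\to\dots\to A_0$ therefore give a cosimplicial map $\sN^\bullet\to\sM^\bullet$.

\begin{prop}\label{ident}
The map $\sN^\bullet\to\sM^\bullet$ is an equivalence.
\end{prop}

\begin{proof}
For $\mathbf t=(t_0,\dots,t_n)$, let $Z_{\mathbf t}=(t_0)_0\times\dots\times(t_n)_n$. It is represented by the chain of projections $\prod_{i\ge0}t_i\to\prod_{i\ge1}t_i\to\dots\to t_n$. Every flag with terms $t_i$ is a summand of it, by way of its graph. So the rigid $2$-ring $(\sN^0)^{\otimes(n+1)}$ generates both $\sN^n$ and $\sM^n$. By (R2) and Lemma~\ref{geo} for $T^{n+1}$, it suffices to compare $\Phi^{\mathbf t}$ of the two algebras.

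Let $X$ be the finite set of flags $t_0\to\dots\to t_n$. The functors $\Phi^\sigma$, $\sigma\in X$, map both rings compatibly to $\prod_XS$. For $\sN^n$ this map is an equivalence, by (b) and the formula $\Lambda_\sN(s,t)=S^{\Hom(s,t)}$.

For $\sM^n$ the ring is $\map(Z_{\mathbf t},\tE_{\mathbf t})$. In \eqref{BPQ}, only flags whose maps $\sigma_i\to t_i$ are all isomorphisms contribute, and they have no nontrivial automorphisms over $Z_{\mathbf t}$. We obtain $\bigoplus_XS$, with generators the spans $Z_{\mathbf t}\leftarrow\sigma\to\ast$. The value of such a generator at $\sigma'\in X$ is the number of maps $\sigma'\to\sigma$ over $Z_{\mathbf t}$. This is $1$ if $\sigma'=\sigma$ and $0$ otherwise. So this map to $\prod_XS$ is also an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Only \eqref{filt} remains to be proved. By Proposition~\ref{finite}, the $n$th layer of the totalization is
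\[ \Sigma^{-n}\map_{\sM^n}\big(\one,\;J_n\otimes R^n\otimes(A_n\times B_0)\big). \]
Filter it using the objects $E_\sigma$. Since $E_\sigma=(\sigma\otimes\tE_\sigma)_{h\Aut(\sigma)}$ and $\sigma$ is self-dual, Lemma~\ref{geo}(1) gives $\map(\one,E_\sigma\otimes M)\simeq(\Phi^\sigma M)_{h\Aut(\sigma)}$.

For $f\colon s\to t$, the ring $\Phi^f\delta_*\one$ is the universal ring over which restriction along $f$ becomes an invertible transformation. It is $S$ if $f$ is an isomorphism. Otherwise it is $0$, as we see by evaluating the transformation on the orbit $s$. Thus $J_n\to\one$ is a $\Phi^\sigma$-equivalence for strict $\sigma$, and $\Phi^\sigma J_n=0$ for all other $\sigma$.
\end{proof}

\section{Some comparisons of theories}\label{sec3}

A monoidal transformation is invertible on dualizable objects. The nerve of a rigid theory is therefore constant, and $G\sA_R(A,B)=R^0(A\times B)$ for finite $G$. The theory $\sN^0$ of genuine $G$-spectra \cite[Appendix C]{GeM} has $R^0=\one$, which gives the category $G\sA$ of \cite{GM}. For an arbitrary theory and finite $G$, \eqref{link} gives
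\begin{equation}\label{rings}
R_t=\Phi^t\one,\qquad\prod_{f\colon s\to t}R_f=\Phi^t\Phi^s_*\one .
\end{equation}
The other rings $R_\sigma$ are relative tensor products of these.

\subsection{Inverting and dualizing finite complexes}

\begin{prop}\label{invert}
Let $(G,V)$ be as in Section~\ref{sec2}, and let $\mathscr X\subset\mathscr X'$ be sets of compact objects of $\sN$. Let $\sC$ be the initial $2$-ring under $\sN$ in which the objects of $\mathscr X$ are invertible and those of $\mathscr X'$ are dualizable \cite{Ro,Ca}. Then $\sC$ is a theory, and $\sC^n$ is the finite localization of $\sN^n$ away from the cofibers of the maps
\[
v_iX\to v_{i-1}X\quad(X\in\mathscr X',\ 1\le i\le n),\qquad Dv_0X\otimes v_0X\to\one\quad(X\in\mathscr X).
\]
\end{prop}

\begin{proof}
A dualizable object is invertible exactly when its evaluation map is an equivalence. So $\sC_t$ is a finite localization of $\Sp$, and $\sC$ is a theory by Lemma~\ref{geo}(3). An object of $\Fun([n]^{\op},\sE)$ is dualizable, or invertible, exactly when it is equivalent to a constant diagram with such a value. Hence $\sC^n$ and the stated localization have the same universal property.
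\end{proof}

For the rest of this section $G$ is finite, except in Construction~\ref{glue}. In Proposition~\ref{invert}, $R_\sigma$ is then the finite localization of $S$ away from the nonequivariant spectra $X^{K_{i-1}}/X^{K_i}$ for $X\in\mathscr X'$, and from the cofibers of the evaluation maps of $X^{K_0}$ for $X\in\mathscr X$.

\begin{exmp}
Let $G=\{1,g\}$. Let $x$ and $y$ generate $\pi_2(S^2\vee(G_+\wedge S^2))$ as a $G$-module, and form $X$ by attaching a free $3$-cell along $x-(2+g)y$. Then $X^G\to X$ is a map of degree $3$ between homotopy $2$-spheres. Inverting $X$ gives $R_e=R_G=S$ and $R_{e<G}=S[1/3]$. By \eqref{filt}, $G\sA_R(G/G,G/e)$ is the fiber of a map $S\to S[1/3]$, and so it has nonzero $\pi_{-1}$. It cannot be the $K$-theory of a permutative category.
\end{exmp}

\subsection{Incomplete universes}

Let $U=\mathbb R^\infty\oplus W^\infty$ be any universe. The canonical map from $\sN[(S^W)^{-1}]$ to $G$-spectra indexed on $U$ is an equivalence, since both are theories with the same stable maps between orbits. By Proposition~\ref{invert}, $R_\sigma$ is $S$ if $U^{K_0}=U^{K_n}$, and $0$ otherwise.

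We check that here the totalization reduces to the single category of spans suggested by \cite{BH,Ma}. Call a map of finite $G$-sets \emph{admissible} if the fiber over each point $a$ embeds $G_a$-equivariantly in $U$.

\begin{prop}
The theory of $G$-spectra indexed on $U$ is equivalent to the theory $\sM_U$ of additive presheaves on the spans $A\leftarrow Z\to B$ with $Z\to A$ admissible.
\end{prop}

\begin{proof}
Formula \eqref{BPQ} holds in $\sM_U$ with the sum restricted to admissible maps. So $\Phi^t\one=S$, and $\Phi^t$ is induced by taking fixed points of spans.

Let $\Psi^tM$ be the cofiber of the transfer $\colim M(u)\to M(t)$, where the colimit runs over the noninvertible admissible maps of orbits $u\to t$. For $Y\in\sN$, \eqref{BPQ} says that $\map(-,Y)$ is freely generated under transfers by the $\Aut(u)$-spectra $Y(u)$. Hence $\Psi^tY=Y(t)$. As $\Psi^t$ preserves colimits, it follows that $\Psi^tM\simeq\Psi^t(\tE_t\otimes M)\simeq\Phi^tM$ for all $M$.

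The presheaf $\Phi^s_*S$ has values $S^{\Hom(s,u)}\simeq\Sigma^\infty_+\Hom(s,u)$, and transfers act by composition. For this presheaf, the colimit splits over the maps $f\colon s\to t$. If $f$ is $G/K\to G/L$, its summand is $\Sigma^\infty_+$ of the poset of subgroups $K\le H<L$ such that $L/H$ embeds in $U$. The poset is empty if $U^K=U^L$. Otherwise it has a least element, the pointwise stabilizer of $U^K$ in $L$. By \eqref{rings}, $R_f$ is $S$ in the first case and $0$ in the second.

The two Green systems thus have the same rings $R_\sigma\in\{0,S\}$. Both therefore map by equivalences to their tensor product, and Theorem~\ref{precise} applies.
\end{proof}

\subsection{Theories with general coefficients}

The rings $R_\sigma$ above are localizations of $S$. In general they are far from that.

\begin{exmp}
The $\Phi^\sigma$ give a cosimplicial map $\sM^n[1/|G|]\to\Fun(T_n^{\simeq},\Sp[1/|G|])$, where $T_n^\simeq$ is the groupoid of flags. The target is a $2$-ring generated by the image, and $\map(\sigma,\tE_\sigma)=S[1/|G|]$ on both sides. So the map is an equivalence, by (R2) and Lemma~\ref{geo}. A theory in which $|G|$ is invertible is therefore precisely a coherent assignment of commutative $S[1/|G|]$-algebras $R_\sigma$ to flags, such that $R_\sigma$ is the relative tensor product over the edges of $\sigma$ and $R_{\mathrm{id}_t}\simeq R_t$. This is a category over $T$ in affine spectral schemes, with objects $\operatorname{Spec}R_t$ and morphisms $\operatorname{Spec}R_f$.
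\end{exmp}

\begin{con}\label{glue}
Let $G$ be compact Lie. Let $\sN$ and $\sN_{<}$ be the presheaves of spectra on all orbits and on the proper orbits. Let $h=\map(\one,-)\colon\sN_<\to\Sp$. Suppose that $\tau\colon\sN_<\to\Sp$ is accessible, exact and lax symmetric monoidal, and that the cofiber $\kappa$ of the unit $h\to\tau$ preserves colimits. Let $\sC_\tau$ be the $\infty$-category of triples
\[ (Y\in\sN_<,\ M\in\Sp,\ M\to\tau Y), \]
with componentwise colimits and tensor products. It lies under $\sN=\sC_h$.

A proper orbit $u$ corepresents $Y(u)$, and $\one$ corepresents $M\times_{\tau Y}hY=\fib(M\to\kappa Y)$. These functors preserve colimits and are jointly conservative, so $\sC_\tau$ is a theory. Lemma~\ref{geo}(1), whose proof does not use finiteness, gives $\Phi^t\one=S$ for all $t$. Thus the geometric fixed points are the spectra $Y(u)$ and $M$.

For proper $s$, let $I_s=S^{\Map(s,-)}\in\sN_<$. Then $\Phi^s_*S=(I_s,\tau I_s,\mathrm{id})$, while $\Phi^{G/G}_*S=(0,S,0)$. So the rings \eqref{link} agree with those of $\sN$, except that $\Lambda(s,G/G)=\tau I_s$ for proper $s$.
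\end{con}

\begin{exmp}
Let $G$ have prime order, and let $A$ be any commutative ring spectrum with $G$-action. Take $\tau Y=Y^{tG}\times_{(A\otimes Y)^{tG}}(A\otimes Y)^{hG}$, for which $\kappa Y=(A/S\otimes Y)_{hG}$. We obtain a theory with $R_e=R_G=S$ and $R_{e<G}=A$. Genuine and naive $G$-spectra are the cases $A=0$ and $A=S$.
\end{exmp}

\section{Compact groups and infinitely many orbit types}\label{sec4}

Let $G$ be a compact Hausdorff group, and let $T$ consist of the orbits that embed in some representation. These are all orbits if $G$ is Lie, and the finite orbits if $G$ is profinite. Define $\sN$ and theories as before. The action on a representation $V$ factors through a compact Lie group, so Section~\ref{sec2} applies to the corresponding full subcategory $T_V\subset T$. The $T_V$ form a directed poset with union $T$.

\begin{thm}\label{limit}
The $\infty$-category of theories is the inverse limit, over this poset, of the $\infty$-categories of Green systems for $(G,V)$. If $\sC$ corresponds to the family $(\sR_V)$, then $\sC\simeq\Pre(\bigcup_VG\sA_{\sR_V},\Sp)$.
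\end{thm}

\begin{proof}
Left Kan extension embeds $\sN_V=\Fun(T_V^{\op},\Sp)$ fully faithfully in $\sN$. It is symmetric monoidal, because products of orbits in $T_V$ are built from cells in $T_V$. The $2$-ring $\sN$ is the filtered colimit of the $\sN_V$.

A theory $\sC$ is likewise the colimit of the sub-$2$-rings $\sC_V$ generated by the $T_V$. Conversely, a compatible system of theories over the $\sN_V$, with fully faithful transition maps, is recovered in this way from its colimit. So theories form the inverse limit of the $\infty$-categories of theories over the $\sN_V$, along passage to these subcategories. Now apply Theorem~\ref{general}.
\end{proof}

If $\sC$ is obtained by inverting and dualizing finite complexes, it is the filtered colimit of the theories of Proposition~\ref{invert}, where at stage $V$ we use the complexes with cells in $T_V$. Its morphism spectra are then filtered colimits of explicit finite totalizations.

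One might hope to avoid the limit by forming a single nerve $\sC^\bullet$ on all orbits, inverting all representation spheres. That nerve loses information.

\begin{prop}\label{phantom}
Let $G$ be a compact Lie group of positive dimension. There is a theory $\sC$ such that $\sN^\bullet\to\sC^\bullet$ is an equivalence but $\sN\to\sC$ is not.
\end{prop}

\begin{proof}
Choose a circle in $G$, with subgroups $C_m$ of order $m$. For $Y\in\sN_<$, put
\[ \kappa Y=\cof\Big(\colim_{m}Y(G/C_m)\longrightarrow Y(G/e)\Big), \]
where $m>1$ runs over the squarefree integers and the maps are restrictions. The functor $h$ is the unit for Day convolution of exact functors that are accessible for a fixed large cardinal. So the trivial square-zero extension $\tau=h\oplus\kappa$ is lax symmetric monoidal. Let $\sC=\sC_\tau$. Then
\[ \map_\sC(G/G,G/e)=\Sigma^{-1}\kappa(G/e)=\Sigma^{-1}\Sigma^\infty_+G\ne0, \]
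whereas this mapping spectrum vanishes in $\sN$.

We claim that $\kappa I_s=0$ for every proper $s=G/K$. This is clear unless $K$ is cyclic of some finite order $r$. In that case let $X=\{g\mid g^{-1}Kg=C_r\}$, a closed manifold on which the circle acts freely. The space $\Map(G/K,G/C_m)$ is $X/C_m$ if $r\mid m$, and is empty otherwise.

The spectrum $\kappa I_s$ is the filtered colimit, over finite sets $P$ of primes, of the total cofibers of the cubes formed by the $I_s(G/C_m)$ with $m\mid\prod_{p\in P}p$. Suppose that $p\in P$ does not divide $r$. Each nonzero edge in the direction $p$ is induced by a regular $p$-fold cover $X/C_m\to X/C_{mp}$. Its deck transformations are homotopic to the identity, so it is a stable equivalence after inverting $p$. Hence the total cofiber vanishes after inverting $p$. It is zero once $P$ contains two such primes, and the claim follows.

By Construction~\ref{glue}, all the maps $\Lambda_\sN(s,t)\to\Lambda_\sC(s,t)$ are equivalences, and $\Phi^t\one=S$ in both theories. Closed subgroups satisfy the descending chain condition. So Lemma~\ref{geo} holds for all orbits, and for $T^{n+1}$, with a transfinite filtration of the unit. As before, $\sN^n$ and $\sC^n$ are modules over algebras in the rigid $2$-ring $(\sN^0)^{\otimes(n+1)}$. By (b) and Lemma~\ref{kernel}, the geometric fixed points of these algebras are the rings $\bigotimes_i\Lambda(t_{i-1},t_i)$. They agree, so $\sN^n\simeq\sC^n$.
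\end{proof}

Theorem~\ref{limit} and Proposition~\ref{phantom} complete the proof of Theorem~\ref{mainLie}.

\section{Appendix: Mapping spectra in lax totalizations}

\begin{lem}\label{appx}
Formula \eqref{tot} holds for every cosimplicial $2$-ring $\sR^\bullet$. A map $\alpha\colon[m]\to[n]$ acts on $H^\bullet(Y,Z)$ by applying $\sR^m\to\sR^n$ and composing with $v_nY\to v_{\alpha(m)}Y$ and $v_{\alpha(0)}Z\to v_0Z$.
\end{lem}

\begin{proof}
For an interval $I$ and a monotone map $\alpha$, write $\alpha I$ for the smallest interval containing the image. Let $\mathscr I$ be the category of pairs $([n],I)$ with $I=[i,j]$ a nonempty interval in $[n]$. Its morphisms are the maps $\beta\colon[n]\to[n']$ with $\beta I\subset I'$. The objects $Y$ and $Z$ define a functor $H([n],[i,j])=\map_{\sR^n}(v_jY,v_iZ)$ on $\mathscr I$.

The end $\sL(\sR)$ is the limit of the categories $\Fun([m]^{\op},\sR^n)$ over the twisted arrows $\alpha\colon[m]\to[n]$. Mapping spectra in each of these are limits over the intervals of $[m]$ \cite[Proposition 5.1]{GHN}. Combining the two limits gives $\map(Y,Z)=\lim_{\mathscr J}H\pi$. Here $\mathscr J$ has objects $(\alpha,I\subset[m])$, and $\pi(\alpha,I)=([n],\alpha I)$. A morphism $(\alpha,I)\to(\alpha',I')$ is a pair $(\beta,\gamma)$ with $\alpha'=\beta\alpha\gamma$ and $I\subset\gamma I'$.

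We claim that $\pi$ is initial. By pushing forward along $\beta$, the comma category of $\pi$ over $([n],L)$ deforms onto the subcategory where the map to $[n]$ is the identity. There the natural maps $(\mathrm{id},\alpha I)\to(\alpha,I)$ deform it onto the poset of subintervals of $L$, which has a greatest element. The comma category is thus weakly contractible, and $\map(Y,Z)=\lim_{\mathscr I}H$.

Finally, the functor $\Delta\to\mathscr I$ sending $[n]$ to $([n],[0,n])$ is left adjoint to $([n],I)\mapsto I$. It is therefore initial, and the restriction of $H$ along it is $H^\bullet(Y,Z)$.
\end{proof}

\end{document}
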